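\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\Alg}{{\sf Alg}}
\newcommand{\CoAlg}{{\sf CoAlg}}
\newcommand{\Bialg}{{\sf BiAlg}}
\newcommand{\Hpfalg}{{\sf HpfAlg}}
\newcommand{\oR}{\overline{R}}
\newcommand{\oL}{\overline{L}}
\newcommand{\uR}{\underline{R}}
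\newcommand{\uL}{\underline{L}}
\newcommand{\uoR}{\underline{\overline{R}}}
\newcommand{\uoL}{\underline{\overline{L}}}

\begin{document}
\title[Lifting adjunctions to Hopf algebras]{On the lifting of adjunctions to Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goyvaerts and Vercruysse showed that a liftable adjunction between braided monoidal categories induces an adjunction between Hopf algebras, under extra conditions on two comparison morphisms. We prove that these conditions can be dropped if the categories are preadditive or have equalizers and coequalizers, and we disprove the unconditional statement for arbitrary categories. In particular, the generalized Sweedler dual of a Hopf algebra over any commutative ring is a Hopf algebra. We also prove the abstract Michaelis theorem without Lie-liftability, enveloping algebras or antipodes, and in braided categories. As an application, Hopf algebras are closed under limits and colimits of bialgebras in every locally presentable braided monoidal category with accessible tensor product.
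\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction and motivation}

Over a field, the Sweedler dual $H^\circ$ of a Hopf algebra $H$ is again a Hopf algebra \cite{Sw}, and a theorem of Michaelis \cite{Mich} identifies its primitive elements with the dual of the indecomposables of $H$,
\[
P(H^\circ)\cong Q(H)^*.
\]
Goyvaerts and Vercruysse \cite{GV} derived both facts from a general construction. Let $R:\Cc\to\Dd$ be a braided monoidal functor with a left adjoint $L$. Then $R$ induces a functor $\oR$ on algebras and $L$ induces a functor $\uL$ on coalgebras. The pair $(L,R)$ is called \emph{liftable} if $\oR$ has a left adjoint $\oL$ and $\uL$ has a right adjoint $\uR$. Such a pair gives the adjunction in the bottom row below, and one wants it to restrict to the top row.
\[
\xymatrix{
\Hpfalg(\Cc)\ar@{.>}@<.5ex>[rr] \ar[d] && \Hpfalg(\Dd)\ar@{.>}@<.5ex>[ll] \ar[d]\\
\Bialg(\Cc)\ar@<.5ex>[rr]^-{\uoR} && \Bialg(\Dd)\ar@<.5ex>[ll]^-{\uoL}
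}
\]

The published version of \cite[Theorem 2.7]{GV} asserts that it always does. Porst pointed out a gap, and the corrected version assumes that the comparison morphism $\kappa:LH\to\oL H$ is an epimorphism, together with a companion condition for $\uR$. For the duality of modules over a commutative ring, the condition says that $H^\circ\to H^*$ is injective. It goes back to Porst and Street \cite{PS}, who obtain the adjunction on Hopf algebras over noetherian absolutely flat rings, and who describe the injectivity as necessary for $H^\circ$ to be a Hopf algebra. Hyland, L\'opez Franco and Vasilakopoulou \cite{HLV} prove that the universal measuring coalgebra of a Hopf algebra $H$ and a commutative algebra is a Hopf algebra in two cases: when $H$ is cocommutative, and when the base category satisfies the fundamental theorem of comodules. Criteria for liftability, and the resulting adjunctions between bialgebras, are studied in \cite{AGM}.

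In this paper we settle the status of the unconditional statement.
\begin{enumerate}[(i)]
\item It is true if $\Cc$ is preadditive or has coreflexive equalizers, and $\Dd$ is preadditive or has reflexive coequalizers (Theorem~\ref{th:adjunction}). Nothing is assumed about $\kappa$, and the tensor products need not preserve any of these equalizers or coequalizers.
\item It is false in general. There is a liftable pair between cartesian monoidal categories for which $\uoL$ sends no non-trivial Hopf algebra to a Hopf algebra, and for which $\uoR:\Hpfalg(\Cc)\to\Hpfalg(\Dd)$ has no left adjoint at all (Theorem~\ref{th:counter}).
\end{enumerate}
By (i), the whole additive setting of \cite{GV} is covered. In that setting, \cite[Theorem 2.12]{GV} generalizes Michaelis' result to an isomorphism
\[
P\uoR H\cong RPH.
\]
It is proved there for Hopf algebras in symmetric categories that admit enveloping algebras, and for liftable pairs that also lift to Lie algebras. We show in Theorem~\ref{th:Michaelis} that the existence of $\uR$ is enough, for every bialgebra in an additive braided category. The isomorphism also extends to skew-primitive elements.

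The arguments start from two classical ideas. The first is that the elements satisfying an antipode identity form a subalgebra, so that the identity can be tested on generators; see \cite{Tak}, and \cite{Por1} for a categorical treatment under exactness assumptions. We express this identity by saying that an element of a certain bimodule is central, and the universal property of $\oL H$ can test centrality directly. The second idea is to detect derivations by square-zero extensions. It underlies the known description of the primitive elements of a universal measuring coalgebra over a field \cite{Sw,AJ}.

The general theorems are proved in Section~\ref{se:liftings}. In Section~\ref{se:Sweedler} we remove the hypotheses of \cite{PS} and \cite{HLV} quoted above, and we exhibit Hopf algebras over $\ZZ/4$ for which $H^\circ\to H^*$ is not injective. In Section~\ref{se:lp} we apply the results to the diagonal functor. This removes the exactness assumptions from Porst's theorems \cite{Por1} on limits and colimits of Hopf algebras.

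\section{Preliminaries}

\subsection*{Setting and notation}
We write $(\Cc,\ot,I)$ and $(\Dd,\odot,J)$ for braided monoidal categories and $c$ for either braiding. Associativity and unit constraints are suppressed, and the identity of $X$ is written $1$ or $X$. Monoidal functors are lax. A monoidal category is \emph{preadditive} if its Hom-sets are abelian groups and both composition and the tensor product are biadditive. It is \emph{additive} if it moreover has finite biproducts. A parallel pair is \emph{coreflexive} if it has a common retraction, and \emph{reflexive} if it has a common section.

\subsection*{Algebraic objects}
The structure morphisms of algebras and coalgebras are $m,u$ and $\Delta,\epsilon$. We write $m^{(n)}$ for the product of $n$ factors and $*$ for convolution. The opposite of an algebra is $A^{op}=(A,m\circ c,u)$. The functor $(-)^{op}$ is an automorphism of the category of algebras, whose inverse is defined with $c^{-1}$. The antipode of a Hopf algebra $H$ is an algebra morphism $S_H:H\to H^{op}$ with $\epsilon\circ S_H=\epsilon$. The tensor product of two right modules over a bialgebra is a right module for the diagonal action. For these facts see \cite{Maj}. Hopf algebras form a full subcategory $\Hpfalg(\Cc)$ of $\Bialg(\Cc)$.

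\subsection*{Liftable pairs}
Throughout, $(R,\phi,\phi_0):\Cc\to\Dd$ is a braided monoidal functor with a left adjoint $L$, which is then braided op-monoidal. We recall what we need from \cite[Section 2.1]{GV}.

For an algebra $B$ in $\Cc$ one has $\oR B=(RB,Rm\circ\phi,Ru\circ\phi_0)$. Suppose that $\oL$ exists, let $A$ be an algebra in $\Dd$ and put $B=\oL A$. The unit $\eta:A\to\oR B$ gives bijections
\begin{equation}\label{eq:univ}
\Hom_{\Alg(\Cc)}(B,B')\to\Hom_{\Alg(\Dd)}(A,\oR B'),\qquad f\mapsto Rf\circ\eta.
\end{equation}
The morphism $\kappa:LA\to B$ is the adjoint of $\eta$. If $A=H$ is a bialgebra, then $\uoL H$ is the algebra $B$ with the algebra morphisms $\Delta$ and $\epsilon$ determined by
\begin{equation}\label{eq:bialg}
R\Delta\circ\eta=\phi\circ(\eta\odot\eta)\circ\Delta_H,\qquad R\epsilon\circ\eta=\phi_0\circ\epsilon_H.
\end{equation}

Let $C$ and $D$ be coalgebras in $\Cc$ and $\Dd$ respectively. We call $f:D\to RC$ a \emph{measuring} if
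\begin{equation}\label{eq:meas}
R\Delta_C\circ f=\phi\circ(f\odot f)\circ\Delta_D,\qquad R\epsilon_C\circ f=\phi_0\circ\epsilon_D.
\end{equation}
Equivalently, its adjoint $\uL D\to C$ is a coalgebra morphism \cite[Lemma 2.5]{GV}. So if $\uR$ exists, there is a universal measuring $\kappa':\uR C\to RC$: composition with $\kappa'$ is a bijection from the coalgebra morphisms $D\to\uR C$ to the measurings $D\to RC$. If $C=H$ is a bialgebra, then $\uoR H$ is the coalgebra $\uR H$ with the unique bialgebra structure for which $\kappa':\uoR H\to\oR H$ is an algebra morphism.

The construction of $\uoL$ uses only $\oL$, and that of $\uoR$ uses only $\uR$. If both exist, then $\uoL$ is left adjoint to $\uoR$ on bialgebras, by the unconditional part of \cite[Theorem 2.7]{GV}.

\subsection*{Two symmetries}
Passing to opposite categories makes $L^{op}$ a braided monoidal functor with left adjoint $R^{op}$, and exchanges the roles of $\oL$ and $\uR$. We call this \emph{duality}. One can also replace $X\ot Y$ by $Y\ot X$ and $c_{X,Y}$ by $c_{Y,X}$ in both categories. We call this \emph{reversal}. It leaves algebras, their opposites, bialgebras and the lifted functors unchanged, and it reverses the order of convolution.

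\section{Liftings of adjunctions: antipodes and primitive elements}\label{se:liftings}

\subsection{Lifting of the antipode}

An arbitrary morphism out of $\oL A$ need not be determined by its composite with $\kappa$. The following lemma isolates an equation that can nevertheless be tested in this way.

\begin{lemma}\label{le:central}
Suppose that $\oL$ exists and that $\Cc$ is preadditive or has coreflexive equalizers. Let $B=\oL A$, and let $M$ be a $B$-bimodule with actions $\mu_l$ and $\mu_r$. Let $\pi:M\to B$ be a bimodule morphism and let $e:I\to M$ satisfy $\pi\circ e=u$. Put
\[
\lambda=\mu_l\circ(B\ot e),\qquad \rho=\mu_r\circ(e\ot B).
\]
If $R\lambda\circ\eta=R\rho\circ\eta$, then $\lambda=\rho$.
\end{lemma}

\begin{proof}
We use element notation, so that $\lambda(x)=xe$ and $\rho(x)=ex$. In each equation below, every term contains the variables once and in the same order. The computations are therefore valid in any monoidal category.

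\underline{The preadditive case.} Write $\bar v=\pi(v)$ and define a product on the object $M$ by
\[
v\cdot w=\bar v w+v\bar w-\bar v e\bar w.
\]
Since $\bar e=1$, the morphism $e$ is a two-sided unit and $\overline{v\cdot w}=\bar v\bar w$. Hence $(v\cdot w)\cdot z$ and $v\cdot(w\cdot z)$ are both equal to
\[
\bar v\bar w z+\bar v w\bar z+v\bar w\bar z-\bar v e\bar w\bar z-\bar v\bar w e\bar z,
\]
so $M$ is an algebra. We have $\lambda\circ u=e=\rho\circ u$ and
\[
(xe)\cdot(ye)=xye+xey-xey=xye,\qquad (ex)\cdot(ey)=xey+exy-xey=exy.
\]
Thus $\lambda$ and $\rho$ are algebra morphisms $B\to M$, and they coincide by \eqref{eq:univ}.

\underline{The case of equalizers.} The pair $(\lambda,\rho)$ has the common retraction $\pi$, so it has an equalizer $i:E\to B$. For $x,y$ in $E$ we have $xye=xey=exy$; that is, $m\circ(i\ot i)$ equalizes $\lambda$ and $\rho$. So does $u$. Both therefore factor through $i$. As $i$ is monic, this makes $E$ an algebra and $i$ an algebra morphism.

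The right adjoint $R$ preserves the equalizer, so the hypothesis gives $\eta=Ri\circ\eta'$ for some $\eta':A\to RE$. Since $\eta$ and $Ri$ are algebra morphisms and $Ri$ is monic, $\eta'$ is an algebra morphism. By \eqref{eq:univ} there is an algebra morphism $s:B\to E$ with $Rs\circ\eta=\eta'$. Then $R(i\circ s)\circ\eta=\eta$, whence $i\circ s=1$ by \eqref{eq:univ} again. It follows that $\lambda=\lambda\circ i\circ s=\rho\circ i\circ s=\rho$.
\end{proof}

Next we bring the antipode identity into this form.

\begin{lemma}\label{le:bimodule}
Let $B$ be a bialgebra in $\Cc$ and $S:B\to B^{op}$ an algebra morphism with $\epsilon\circ S=\epsilon$. Put $t=S*1$. Then $M=B\ot B$ has a $B$-bimodule structure for which $\pi=B\ot\epsilon$ is a bimodule morphism and for which, with $e=u\ot u$,
\[
\lambda=B\ot u,\qquad \rho=(B\ot t)\circ\Delta.
\]
\end{lemma}

\begin{proof}
Consider the morphism
\[
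a=m^{(3)}\circ(S\ot B\ot B)\circ(c\ot B)\circ(B\ot\Delta):B\ot B\to B.
\]
For vector spaces this is $z\ot y\mapsto S(y_{(1)})zy_{(2)}$. We check that it is a right action, although $S$ is not known to be an antipode. We have $a\circ(B\ot u)=1$, because $\Delta$ and $S$ are unital. Let $c_i$ be the braiding of the factors $i$ and $i+1$ of $B^{\ot5}$, and put $n=m^{(5)}\circ(S\ot S\ot B^{\ot3})$. Naturality of $c$ gives the first equality below. For the second we also use that $\Delta$ is multiplicative and that $S\circ m=m\circ(S\ot S)\circ c$.
\begin{align*}
a\circ(a\ot B)&=n\circ c_1c_2c_3c_1\circ(B\ot\Delta\ot\Delta),\\
a\circ(B\ot m)&=n\circ c_1c_2c_1c_3\circ(B\ot\Delta\ot\Delta).
\end{align*}
These agree since $c_1$ and $c_3$ commute. Moreover $\epsilon\circ a=\epsilon\ot\epsilon$, so $\epsilon$ is a module morphism from $(B,a)$ to the trivial module $I$.

Let $B$ act on $M$ from the left by $\mu_l=m\ot B$. From the right, take the tensor product of the regular module and $(B,a)$:
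\[
\mu_r=(m\ot a)\circ(B\ot c\ot B)\circ(B\ot B\ot\Delta).
\]
The two actions commute by associativity of $m$. The morphism $\pi$ is clearly left linear, and it is right linear as a tensor product of two module morphisms. The formula for $\lambda$ is immediate, and the one for $\rho$ follows from $a\circ(u\ot B)=t$.
\end{proof}

\begin{theorem}\label{th:antipode}
\begin{enumerate}[(i)]
\item Suppose that $\oL$ exists and that $\Cc$ is preadditive or has coreflexive equalizers. Then $\uoL$ sends Hopf algebras to Hopf algebras.
\item Suppose that $\uR$ exists and that $\Dd$ is preadditive or has reflexive coequalizers. Then $\uoR$ sends Hopf algebras to Hopf algebras.
\end{enumerate}
In both cases, invertibility of the antipode is preserved.
\end{theorem}

\begin{proof}
By duality it suffices to treat (i). Let $H$ be a Hopf algebra in $\Dd$ and $B=\uoL H$. Since $R$ is braided, $\oR$ commutes with $(-)^{op}$. Hence $\eta\circ S_H$ is an algebra morphism $H\to\oR(B^{op})$, and there is a unique algebra morphism $S:B\to B^{op}$ with
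\[
RS\circ\eta=\eta\circ S_H.
\]
Both $\epsilon\circ S$ and $\epsilon$ are algebra morphisms $B\to I$. Under \eqref{eq:univ} they correspond to $\phi_0\circ\epsilon_H\circ S_H$ and $\phi_0\circ\epsilon_H$, so they are equal. Thus Lemma~\ref{le:bimodule} applies.

For $t=S*1$ we find, using \eqref{eq:bialg}, naturality of $\phi$ and the fact that $\eta$ is an algebra morphism,
\begin{align*}
Rt\circ\eta&=Rm\circ\phi\circ(\eta\odot\eta)\circ(S_H\odot H)\circ\Delta_H\\
&=\eta\circ(S_H*1)=\eta\circ u_H\circ\epsilon_H=R(u\circ\epsilon)\circ\eta.
\end{align*}
Using \eqref{eq:bialg} twice more,
\begin{align*}
R\rho\circ\eta&=\phi\circ\big(\eta\odot(Rt\circ\eta)\big)\circ\Delta_H
=\phi\circ\big(\eta\odot(R(u\circ\epsilon)\circ\eta)\big)\circ\Delta_H\\
&=R\big((B\ot(u\circ\epsilon))\circ\Delta\big)\circ\eta=R\lambda\circ\eta.
\end{align*}
Lemma~\ref{le:central} now gives $(B\ot t)\circ\Delta=B\ot u$. Composing with $\epsilon\ot B$ yields $S*1=u\circ\epsilon$. Reversal changes neither the hypotheses nor the morphism $S$, so also $1*S=u\circ\epsilon$. Hence $S$ is an antipode.

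Finally, $(-)^{op}$ is an automorphism of both categories of algebras and commutes with $\oR$. So $\eta:H^{op}\to\oR(B^{op})$ is again a universal arrow. It identifies $B^{op}$ with $\oL(H^{op})$, and $S$ with $\oL S_H$. If $S_H$ is invertible, then so is $S$.
\end{proof}

\begin{theorem}\label{th:adjunction}
Let $(L,R)$ be a liftable pair between braided monoidal categories. Suppose that $\Cc$ is preadditive or has coreflexive equalizers, and that $\Dd$ is preadditive or has reflexive coequalizers. Then $(\uoL,\uoR)$ restricts to an adjunction
\[
\xymatrix{\Hpfalg(\Cc)\ar@<.5ex>[rr]^-{\uoR} && \Hpfalg(\Dd).\ar@<.5ex>[ll]^-{\uoL}}
\]
It restricts further to the Hopf algebras with invertible antipode.
\end{theorem}

\begin{proof}
These are full subcategories of the categories of bialgebras, and by Theorem~\ref{th:antipode} both functors preserve them.
\end{proof}

\subsection{A liftable pair that does not lift to Hopf algebras}

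We now show that some hypothesis on the categories is needed. In this subsection all monoidal structures are cartesian. Every object is then a coalgebra in a unique way, bialgebras are internal monoids, and Hopf algebras are internal groups. In particular $\uL=L$ always has the right adjoint $\uR=R$.

Let $\Tt$ be the Lawvere theory of monoids. Its objects are the integers $n\geq0$. A morphism $n\to p$ is a $p$-tuple of words in $n$ letters, and composition is substitution. The categorical product is addition of integers, and $0$ is terminal. The object $1$ carries two algebra structures $T$ and $T'$, with multiplications $xy$ and $yx$. The next lemma is an elementary case of Bergman's description of comonoids in the category of monoids \cite{Ber}.

\begin{lemma}\label{le:words}
Every algebra $A$ in $\Tt$ is a finite product of copies of $T$ and $T'$. The algebra morphisms $A\to T$ are the empty word and the projections onto the factors $T$, and likewise for $T'$. If $A$ is a Hopf algebra, then $A=0$.
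\end{lemma}

\begin{proof}
The unit of an algebra structure on $n$ is necessarily the tuple of empty words. The multiplication is a tuple $(w_1,\dots,w_n)$ of words in letters $x_1,\dots,x_n,y_1,\dots,y_n$. By the unit laws, erasing the $y$'s from $w_j$ leaves $x_j$, and erasing the $x$'s leaves $y_j$. So $w_j$ is $x_jy_j$ or $y_jx_j$, which proves the first claim.

An algebra morphism $A\to T$ is a word $w$ such that
\[
w(w_1,\dots,w_n)=w(x_1,\dots,x_n)\,w(y_1,\dots,y_n).
\]
On the right no $y$ precedes an $x$. On the left some $y$ precedes an $x$ as soon as $w$ has length at least two. So $w$ is empty, or is a letter $x_j$ with $w_j=x_jy_j$. The case of $T'$ is symmetric. Lastly, the $j$-th component of an antipode would give the empty word when concatenated with $x_j$, which is impossible.
\end{proof}

\begin{theorem}\label{th:counter}
There is a liftable pair $(L,R)$ between cartesian monoidal categories, with $R$ strong symmetric monoidal, such that:
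\begin{enumerate}[(i)]
\item $\Dd$ has non-trivial Hopf algebras, and $\uoL$ sends none of them to a Hopf algebra;
\item $\uoR$ restricts to a functor $\Hpfalg(\Cc)\to\Hpfalg(\Dd)$ which has no left adjoint.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Dd$ be the category of finite-dimensional vector spaces over $\FF=\ZZ/2$, with monoidal product $\oplus$. Addition is the only algebra structure on an object, so $\Alg(\Dd)=\Hpfalg(\Dd)=\Dd$. We construct $\Cc$ in three steps.

\underline{Step 1.} Define a product-preserving functor $G:\Tt\to\Dd$ by $Gn=\FF^n$, sending a word to the sum of its letters modulo $2$. For $V\in\Dd$, consider the algebra
\[
\Lambda V=\prod_{0\neq f\in V^*}(T\times T')
\]
in $\Tt$. Let $\theta:V\to G\Lambda V$ be the linear map whose two components at the index $f$ are both $f$. By Lemma~\ref{le:words}, the map
\[
\Hom_{\Alg(\Tt)}(\Lambda V,A)\to\Hom_\Dd(V,GA),\qquad w\mapsto Gw\circ\theta
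\]
is bijective for $A=T$ and for $A=T'$: the empty word corresponds to $0$, and the projections correspond to the non-zero forms. Every algebra $A$ is a product of these two, so the map is always bijective.

\underline{Step 2.} Let $\Cc_0$ be the full subcategory of $\Dd\times\Tt$ on the pairs $(E,n)$ such that $n>0$ or $\dim E$ is even. It is closed under finite products, and these are preserved by
\[
R_0:\Cc_0\to\Dd,\qquad R_0(E,n)=E\oplus Gn.
\]
The algebra $(V,\Lambda V)$ lies in $\Cc_0$ for every $V$, since $\Lambda V\neq0$ when $V\neq0$. For any algebra $(E,A)$ in $\Cc_0$, Step 1 gives
\[
\Hom_{\Alg(\Cc_0)}\big((V,\Lambda V),(E,A)\big)\cong\Hom_\Dd(V,E\oplus GA),
\]
naturally in $(E,A)$. So $V\mapsto(V,\Lambda V)$ is left adjoint to $\overline{R_0}$.

\underline{Step 3.} We adjoin a left adjoint to $R_0$ without creating new algebras. Let $\Cc$ consist of $\Cc_0$, as a full subcategory, and one new object $LV$ for each $V\in\Dd$. Put $RX=R_0X$ for $X\in\Cc_0$ and $RLV=V$, and define
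\[
\Hom_\Cc(LV,Y)=\Hom_\Dd(V,RY)\quad(Y\in\Cc),\qquad \Hom_\Cc(X,LV)=\emptyset\quad(X\in\Cc_0).
\]
Let $R$ act as $R_0$ on the old morphisms and as the identity on the new ones. Composites with source $LV$ are computed in $\Dd$, after applying $R$. Then $R$ is a functor, and $L$ is left adjoint to it by definition.

Finite products in $\Cc_0$ remain products in $\Cc$, because $R_0$ preserves them. For any $Y\in\Cc$, the object $L(V\oplus RY)$ is a product of $LV$ and $Y$: it has the correct morphisms from each $LW$, and neither it nor $LV$ receives a morphism from $\Cc_0$. Hence $\Cc$ has finite products and $R$ preserves them. There is no morphism from the terminal object $(0,0)$ to any $LV$, so $\Alg(\Cc)=\Alg(\Cc_0)$. By Step 2 the pair $(L,R)$ is liftable, with $\uoL V=(V,\Lambda V)$.

By Lemma~\ref{le:words}, the Hopf algebras in $\Cc$ are exactly the objects $(E,0)$ with $\dim E$ even. This proves (i). On Hopf algebras, $\uoR$ is the inclusion of the even-dimensional spaces in $\Dd$. The value $E$ of a left adjoint at $\FF$ would satisfy $\Hom(E,\FF^2)\cong\Hom(\FF,\FF^2)$. Counting elements gives $\dim E=1$, a contradiction. This proves (ii).
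\end{proof}

\begin{remark}\label{re:semi}
Subtraction is essential in the preadditive case of Theorem~\ref{th:adjunction}: an enrichment in commutative monoids is not enough. Indeed, replace every Hom-set in the example by the free commutative monoid on it, and extend composition, tensor products and the adjunction additively. Call the sum of the coefficients of a morphism its weight. Weights multiply under composition and tensor product, and the morphisms of weight $1$ are the original ones. The unit, counit and antipode axioms force all structure morphisms, and all morphisms of algebras or coalgebras, to have weight $1$. So the categories of algebras, coalgebras, bialgebras and Hopf algebras do not change, and (i) and (ii) persist.
\end{remark}

\subsection{Michaelis' theorem in braided categories}

In this subsection $\Cc$ and $\Dd$ are additive, and we assume only that $\uR$ exists. The right adjoint $R$ is automatically additive.

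A \emph{grouplike} of a coalgebra $C$ in $\Cc$ is a coalgebra morphism $g:I\to C$. For grouplikes $g,h$ put
\[
\delta_{g,h}=\Delta-g\ot C-C\ot h:C\to C\ot C.
\]
We write $P_{g,h}C$ for the kernel of $\delta_{g,h}$ when it exists. Note that
\begin{equation}\label{eq:eps}
(\epsilon\ot\epsilon)\circ\delta_{g,h}=-\epsilon.
\end{equation}
The morphism $Rg\circ\phi_0:J\to RC$ is a measuring. So there is a unique grouplike $\hat g$ of $\uR C$ with $\kappa'\circ\hat g=Rg\circ\phi_0$.

\begin{lemma}\label{le:primitive}
For every object $X$ of $\Dd$, composition with $\kappa'$ is a bijection
\[
\{x:X\to\uR C\mid\delta_{\hat g,\hat h}\circ x=0\}\to\{y:X\to RC\mid R\delta_{g,h}\circ y=0\}.
\]
\end{lemma}

\begin{proof}
Let $D=J\oplus J\oplus X$, with injections $i_0,i_1,i$. Give $D$ the coalgebra structure for which $i_0$ and $i_1$ are grouplikes and
\[
\Delta\circ i=i_0\odot i+i\odot i_1,\qquad \epsilon\circ i=0.
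\]
By \eqref{eq:eps}, the condition $\delta_{\hat g,\hat h}\circ x=0$ implies $\epsilon\circ x=0$. Hence $x$ lies in the first set if and only if $(\hat g,\hat h,x):D\to\uR C$ is a coalgebra morphism.

Now consider $f=(Rg\circ\phi_0,Rh\circ\phi_0,y):D\to RC$. The equations \eqref{eq:meas} hold on the two copies of $J$. Naturality and unitality of $\phi$ give
\[
\phi\circ\big((Rg\circ\phi_0)\odot y+y\odot(Rh\circ\phi_0)\big)=R(g\ot C+C\ot h)\circ y.
\]
So on $X$ the equations \eqref{eq:meas} read $R\delta_{g,h}\circ y=0$ and $R\epsilon\circ y=0$. The latter follows from the former by \eqref{eq:eps}. Hence $y$ lies in the second set if and only if $f$ is a measuring.

Composition with $\kappa'$ is a bijection from coalgebra morphisms $F:D\to\uR C$ to measurings $D\to RC$. By the uniqueness of $\hat g$, we have $F\circ i_0=\hat g$ if and only if $\kappa'\circ F\circ i_0=Rg\circ\phi_0$, and likewise for $i_1$ and $h$. So this bijection restricts to the required one.
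\end{proof}

For a bialgebra $H$, let $p:PH\to H$ denote the kernel of $\delta_{u,u}$. If $\Cc$ is symmetric, then $PH$ is a Lie algebra. Indeed, multiplicativity of $\Delta$ gives
\[
\delta_{u,u}\circ m\circ(p\ot p)=(p\ot p)\circ(1+c),
\]
and $(1+c)\circ(1-c)=0$. So there is a unique $b$ with $p\circ b=m\circ(p\ot p)\circ(1-c)$, and it satisfies the Lie axioms because $p$ is monic. This is the Lie algebra of primitive elements of \cite{GV}. The object $RPH$ then carries the bracket $Rb\circ\phi$. In a braided category the commutator need not be primitive, and part (ii) below deals with whichever products are.

\begin{theorem}\label{th:Michaelis}
Let $\Cc$ and $\Dd$ be additive braided monoidal categories and suppose that $\uR$ exists.
\begin{enumerate}[(i)]
\item If $P_{g,h}C$ exists, then so does $P_{\hat g,\hat h}\uR C$, and $P_{\hat g,\hat h}\uR C\cong RP_{g,h}C$.
\item Let $H$ be a bialgebra in $\Cc$ such that $PH$ exists. There is a natural isomorphism
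\[
P\uoR H\cong RPH,
\]
given by a kernel $j:RPH\to\uoR H$ of $\delta_{u,u}$ with $\kappa'\circ j=Rp$. It respects products in the following sense. If $z:Z\to(RPH)^{\odot n}$ and $z':Z\to RPH$ satisfy $m^{(n)}\circ j^{\odot n}\circ z=j\circ z'$, then
\begin{equation}\label{eq:operations}
Rp\circ z'=R(m^{(n)}\circ p^{\ot n})\circ\phi^{(n)}\circ z,
\end{equation}
where $\phi^{(n)}$ is the iterate of $\phi$.
\item If $\Cc$ and $\Dd$ are symmetric, this is an isomorphism of Lie algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{(i).} Let $p$ be the kernel of $\delta_{g,h}$. Since $R$ preserves kernels, $Rp$ is the kernel of $R\delta_{g,h}$. The bijection of Lemma~\ref{le:primitive} is natural in $X$. Therefore the morphism $j$ that corresponds to $Rp$ is a kernel of $\delta_{\hat g,\hat h}$.

\underline{(ii).} The unit of $\uoR H$ is $\hat u$, so (i) provides $j$. For a bialgebra morphism $f:H\to H'$, the morphisms $\uoR f\circ j$ and $j\circ RPf$ are both annihilated by $\delta_{u,u}$, and both have composite $Rf\circ Rp$ with $\kappa'$. They are equal by Lemma~\ref{le:primitive}, which proves naturality. To obtain \eqref{eq:operations}, compose the given equation with the algebra morphism $\kappa':\uoR H\to\oR H$ and use naturality of $\phi^{(n)}$.

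\underline{(iii).} Take $n=2$ and $z=1-c$, and let $z'$ be the bracket that $RPH$ inherits from $\uoR H$ through $j$. As $R$ is additive and braided, \eqref{eq:operations} gives
\[
Rp\circ z'=R\big(m\circ(p\ot p)\circ(1-c)\big)\circ\phi=Rp\circ Rb\circ\phi.
\]
Since $Rp$ is monic, $z'=Rb\circ\phi$.
\end{proof}

\begin{remark}
For a bialgebra $H$ in $\Dd$, let $QH$ be the cokernel of $m-\epsilon\odot H-H\odot\epsilon$. By duality, if $\oL$ and $QH$ exist, then $Q\uoL H\cong LQH$. In the symmetric case this is an isomorphism of Lie coalgebras.
\end{remark}

\section{The Sweedler dual over a commutative ring}\label{se:Sweedler}

Let $\Vv$ be a locally presentable symmetric monoidal closed category with internal Hom $[-,-]$, and let $K$ be a commutative algebra in $\Vv$. By \cite[Theorem 4.1]{HLV}, every algebra $A$ has a universal measuring coalgebra $A^\circ_K$, characterized by natural bijections
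\[
\Hom_{\CoAlg(\Vv)}(C,A^\circ_K)\cong\Hom_{\Alg(\Vv)}(A,[C,K]).
\]
Take $\Cc=\Vv^{op}$ and $\Dd=\Vv$, and let $L$ and $R$ both be $[-,K]$. The multiplication of $K$ makes $R$ symmetric monoidal, and this adjunction is its own dual. Both $\oR$ and $\uL$ send a coalgebra $C$ of $\Vv$ to the convolution algebra $[C,K]$. So the pair is liftable, and both $\oL$ and $\uR$ are $(-)^\circ_K$. Since $\Vv$ has coequalizers, Theorems~\ref{th:adjunction} and~\ref{th:Michaelis} give the following.

\begin{corollary}\label{co:measuring}
For every Hopf algebra $H$ in $\Vv$, the bialgebra $H^\circ_K$ is a Hopf algebra, and its antipode is invertible if that of $H$ is. There are natural bijections
\[
\Hom_{\Hpfalg(\Vv)}(H',H^\circ_K)\cong\Hom_{\Hpfalg(\Vv)}(H,(H')^\circ_K).
\]
If $\Vv$ is additive, then $P(H^\circ_K)\cong[QH,K]$ as Lie algebras.
\end{corollary}

When $\Vv$ is the category of modules over a commutative ring $k$ and $K=k$, the coalgebra $A^\circ=A^\circ_k$ is the generalized Sweedler dual of \cite{PS}.

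\begin{corollary}\label{co:ring}
Over every commutative ring, the generalized Sweedler dual of a Hopf algebra is a Hopf algebra, and $(-)^\circ$ is a self-adjoint contravariant endofunctor of the category of Hopf algebras.
\end{corollary}

The following example lies outside the earlier criteria. It also shows that, contrary to the description in the introduction of \cite{PS}, injectivity of $\kappa:H^\circ\to H^*$ is not necessary for $H^\circ$ to be a Hopf algebra.

\begin{example}\label{ex:Z4}
Let $k=\ZZ/4$, and let $H=k[x]/(2x)$ with $x$ primitive. An algebra morphism $H\to C^*$ is the same as a linear map $f:C\to2k$, the image of $x$. Let $f_0:H^\circ\to2k$ be the universal such map. Consider the coalgebra
\[
C=kd_0\oplus(\ZZ/2)d_1\oplus(\ZZ/2)d_2,\qquad \Delta d_n=\sum_{i=0}^nd_i\ot d_{n-i},
\]
with $\epsilon(d_0)=1$ and $\epsilon(d_1)=\epsilon(d_2)=0$. Put $f(d_1)=2$ and $f(d_0)=f(d_2)=0$. Let $F:C\to H^\circ$ be the coalgebra morphism with $f_0\circ F=f$.

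In the module $2k\ot_k2k\cong\ZZ/2$ we have
\[
(f_0\ot f_0)\Delta F(d_2)=(f\ot f)\Delta d_2=2\ot2\neq0,
\]
so $F(d_2)\neq0$. On the other hand, $f*f=0$ in $C^*$, since $2\cdot2=0$ in $k$. Hence $\kappa(F(d_2))(x^n)=f^{*n}(d_2)=0$ for all $n\geq0$. So $\kappa$ is not injective.

Now let $H_1=H\ot k^{S_3}$, where $k^{S_3}$ is the Hopf algebra of functions on the symmetric group $S_3$. Then $H_1$ is not cocommutative. It has $H$ as a retract, so by naturality $\kappa$ is not injective for $H_1$ either. Furthermore, the fundamental theorem of comodules fails over $k$, because the non-flat module $\ZZ/2$ is not a filtered colimit of dualizable modules. Nevertheless $H_1^\circ$ is a Hopf algebra, by Corollary~\ref{co:ring}.
\end{example}

\section{Applications to locally presentable categories}\label{se:lp}

Call a braided monoidal category \emph{presentable} if it is locally presentable and its tensor product preserves $\lambda$-filtered colimits for some regular cardinal $\lambda$. Every locally presentable braided monoidal closed category is presentable. We use the following known results.
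\begin{enumerate}[(a)]
\item If $\Vv$ is a locally presentable monoidal category with such a tensor product, then $\Alg(\Vv)$ and $\CoAlg(\Vv)$ are locally presentable \cite[Proposition 2.9]{HLV}.
\item A functor between locally presentable categories has a right adjoint if and only if it preserves colimits. It has a left adjoint if and only if it preserves limits and $\lambda$-filtered colimits for some $\lambda$ \cite[Theorem 1.66]{AR}.
\item A full subcategory of a locally presentable category that is closed under limits and colimits is reflective and locally presentable \cite[2.48]{AR}.
\end{enumerate}

Between presentable categories, even liftability is automatic.

\begin{corollary}
If $\Cc$ and $\Dd$ are presentable, then every braided monoidal functor $R:\Cc\to\Dd$ with a left adjoint $L$ induces an adjunction $(\uoL,\uoR)$ between $\Hpfalg(\Cc)$ and $\Hpfalg(\Dd)$.
\end{corollary}

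\begin{proof}
Limits and sufficiently filtered colimits of algebras are computed on underlying objects, and so are all colimits of coalgebras. By (b), $R$ preserves the former and $L$ preserves the latter. So $\oL$ and $\uR$ exist by (a) and (b), and Theorem~\ref{th:adjunction} applies.
\end{proof}

\begin{theorem}\label{th:limits}
Let $\Vv$ be a presentable braided monoidal category. Then $\Hpfalg(\Vv)$ is closed under limits and colimits in $\Bialg(\Vv)$. It is locally presentable, and it is both reflective and coreflective in $\Bialg(\Vv)$.
\end{theorem}

\begin{proof}
Let $\Ii$ be a small category. Take $\Cc=\Vv$ and $\Dd=\Vv^\Ii$ with the pointwise structure. Let $R$ be the diagonal functor, whose left adjoint is the colimit. Algebras, bialgebras and Hopf algebras in $\Dd$ are diagrams of such objects in $\Vv$; for Hopf algebras, recall that bialgebra morphisms commute with antipodes. By (a), $\oL$ exists and is the colimit in $\Alg(\Vv)$.

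Colimits in $\Bialg(\Vv)=\CoAlg(\Alg(\Vv))$ are computed in $\Alg(\Vv)$, with the coalgebra structure that makes the injections coalgebra morphisms. This is the structure \eqref{eq:bialg}, so $\uoL$ is the colimit in $\Bialg(\Vv)$. As $\Vv$ has equalizers, Theorem~\ref{th:antipode}(i) shows that a colimit of Hopf algebras is a Hopf algebra. The same argument in $\Vv^{op}$ gives closure under limits, because $\Vv$ and $\CoAlg(\Vv)$ are complete and $\Vv$ has coequalizers.

Colimits of coalgebras are computed in $\Vv$, so the tensor product of $\CoAlg(\Vv)$ preserves sufficiently filtered colimits. Applying (a) twice, $\Bialg(\Vv)=\Alg(\CoAlg(\Vv))$ is locally presentable. The remaining claims follow from (c) and (b).
\end{proof}

\begin{remark}
For symmetric categories, Porst \cite{Por1} proves coreflectivity when extremal epimorphisms are stable under tensor squaring, and reflectivity when extremal monomorphisms are. For modules he obtains reflectivity over absolutely flat rings \cite{Por2}. Gro{\ss}kopf and Vercruysse \cite{GrV} treat the more general Hopf categories, using a flatness condition on the tensor product for limits. Other sufficient conditions, in braided categories that need not be locally presentable, are given in \cite{AGV}. For Hopf algebras in presentable categories, Theorem~\ref{th:limits} shows that no such condition is needed.
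\end{remark}

\subsection*{Closing remarks}
Theorems~\ref{th:adjunction} and~\ref{th:counter} locate the obstruction to the lifting of antipodes in the base categories: it disappears when subtraction or the relevant (co)equalizers are available, and it can occur otherwise. We do not claim to characterize the categories in which it occurs. In particular, the example of Remark~\ref{re:semi} has no biproducts, and we have not decided whether finite biproducts alone can replace subtraction in Theorem~\ref{th:antipode}.

\end{document}
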